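\documentclass[12pt, a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\KM}{{\rm K}^{\rm M}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Nrd}{{\rm Nrd}}
\newcommand{\Trd}{{\rm Trd}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\oD}{\overline{D}}
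\newcommand{\hF}{\widehat{F}}
\newcommand{\I}{{\rm I}}

\begin{document}

\title[Cubic splitting fields and norm varieties]{Cubic splitting fields and $\A^1$-connectedness of norm varieties over the ground field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the standard norm variety of a mod $3$ symbol of arbitrary length, over a field of characteristic $0$ containing the cube roots of unity, is $\A^1$-connected over that field if and only if it has a rational point. Hence the symbol vanishes exactly when its norm variety becomes $\A^1$-connected over a finite extension of degree prime to $3$. The proof uses two results on cubic splitting fields, neither of which requires an extension of the ground field: their norms form a group, and any two of them split a common factor of length three. For an arbitrary prime, we show that a standard norm variety with a rational point is unirational.
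\end{abstract}

\maketitle

\setlength{\parskip}{2pt plus1pt minus1pt}

\section{Introduction}
\label{section introduction}

Let $\ell$ be a prime and let $k$ be a field of characteristic $0$ containing the $\ell$-th roots of unity. To a sequence $\alpha=(a_1,\ldots,a_n)$ in $k^\times$, Rost and Voevodsky attach a smooth projective variety $X_\alpha$ of dimension $\ell^{n-1}-1$, the \emph{standard norm variety} \cite{Rost, SJ}. Its function field kills the symbol $\{\alpha\}\in\KM_n(k)/\ell$. This paper is concerned with the following question: over which fields does $X_\alpha$ have near-rationality properties?

Over an algebraic closure of $k$, the variety $X_\alpha$ is rationally connected by a result of Asok \cite[Proposition 2.6]{Asok-unramified}. Balwe, Hogadi and Sawant \cite[Theorem 1]{BHS} proved that it is geometrically $\A^1$-connected, and Schreieder \cite{Schreieder} strengthened this to geometric retract rationality. Over $k$ itself, an $\A^1$-connected variety must have a rational point. The best possible form of the theorem of Balwe, Hogadi and Sawant would say that this is the only obstruction.

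By the work of Nguyen \cite{Nguyen}, $X_\alpha$ is birational to a quadric if $\ell=2$ and to a reduced norm hypersurface if $n=3$, so that in these cases the question is a classical one. For odd $\ell$ and arbitrary $n$, the closest result is due to Karpenko and Merkurjev \cite{KM}: for a non-zero symbol, the degree map on $\CH_0(X_\alpha)\otimes\mathbb Z_{(\ell)}$ is injective over every extension of $k$. The main result of this paper removes the algebraic closure from the theorem of Balwe, Hogadi and Sawant at the prime $3$, for symbols of every length (see Theorem \ref{theorem main}).

\begin{introtheorem}
\label{intro main}
Let $\ell=3$ and let $k$ be a field of characteristic $0$ containing the cube roots of unity. Let $n\geq2$ and let $\alpha=(a_1,\ldots,a_n)$ be a sequence in $k^\times$. Then $X_\alpha$ is $\A^1$-connected over $k$ if and only if $X_\alpha(k)\neq\emptyset$. In particular, $\{\alpha\}=0$ in $\KM_n(k)/3$ if and only if $X_\alpha$ becomes $\A^1$-connected over a finite extension of $k$ of degree prime to $3$.
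\end{introtheorem}

Equivalently, over every extension of $k$, any two rational points of $X_\alpha$ are $R$-equivalent. The inductive proofs in \cite{BHS} and \cite{Schreieder} use the corresponding property of $X_{(a_1,\ldots,a_{n-1})}$. In the situation of Theorem \ref{intro main} that variety will in general have no rational point, and one has to understand its points of degree $3$ instead.

There are two main ingredients, both for $\ell=3$. Let $D_\alpha(k)$ be the set of norms of units of cubic \'etale $k$-algebras $L$ with $X_\alpha(L)\neq\emptyset$. The first ingredient is a multiplication principle over an arbitrary ground field (see Proposition \ref{prop formal} and Theorem \ref{theorem induction}).

\begin{introtheorem}
\label{intro group}
The set $D_\alpha(k)$ is a subgroup of $k^\times$. The condition $X_\alpha(k)\neq\emptyset$ does not depend on the order of the entries of $\alpha$, and it can be tested over any quadratic extension of $k$.
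\end{introtheorem}

A sequence $\beta$ is a \emph{factor} of $\alpha$ if it can be prolonged to a sequence $\alpha'$ of the same length as $\alpha$ such that $X_\alpha$ and $X_{\alpha'}$ have points over the same extensions of $k$. The second ingredient is the following (see Theorem \ref{theorem induction}).

\begin{introtheorem}
\label{intro factor}
Suppose that $n\geq4$ and $X_\alpha(k)=\emptyset$. Given two (respectively, three) cubic extensions of $k$ over which $X_\alpha$ has a point, there is a factor $\beta$ of $\alpha$ of length $3$ (respectively, $4$) such that $X_\beta$ has a point over each of them.
\end{introtheorem}

Over fields without extensions of degree prime to $\ell$, statements of this kind follow from Rost's chain lemma and degree formula; see \cite[\S5]{SJ} and \cite{HW}. The strategy of placing two points of a norm variety in one algebra comes from these works and from \cite{KM}. Extensions of degree prime to $\ell$ are harmless for zero-cycles, but they have to be avoided in order to produce rational curves over $k$.

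Theorems \ref{intro group} and \ref{intro factor} are proved by a joint induction on the length, which is organized around an interpolation property introduced in Section \ref{section splitting}. Section \ref{section short} starts the induction with the help of cubic Jordan algebras, and Section \ref{section cubic} contains the inductive step. Theorem \ref{intro main} is deduced in Section \ref{section norm varieties}. The appendix contains a complement that holds for all primes (see Theorem \ref{theorem unirational}).

\begin{introtheorem}
\label{intro unirational}
For every prime $\ell$ and every $n\geq2$, the variety $X_\alpha$ is unirational over $k$ if and only if $X_\alpha(k)\neq\emptyset$.
\end{introtheorem}

Two questions are not settled here. We do not prove Theorem \ref{intro main} for $\ell\geq5$. For $\ell=3$ and $n\geq6$, we do not know whether the vanishing of $\{\alpha\}$ gives a rational point of $X_\alpha$ without an extension of degree prime to $3$.

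\subsection*{Conventions and notation}
All fields have characteristic $0$ and contain a fixed primitive $\ell$-th root of unity. Except in Section \ref{subsection split} and the appendix, $\ell=3$. A \emph{sequence over $F$} is a finite non-empty sequence of elements of $F^\times$. We write $(\gamma,\delta)$ for concatenation, $|\gamma|$ for the length of $\gamma$, and $\{\gamma\}$ for its symbol in Milnor $K$-theory modulo $\ell$.

\section{Criteria for splitting}
\label{section splitting}

\subsection{Split sequences}
\label{subsection split}

We recall the construction of \cite[\S2]{SJ}. The variety $X_{(a_1,a_2)}$ is the Severi--Brauer variety of the cyclic algebra $(a_1,a_2)$ of degree $\ell$. If $|\gamma|\geq2$, then $X_{(\gamma,c)}$ is a smooth projective compactification of the smooth variety $Y$ of pairs consisting of an \'etale subscheme ${\rm Spec}\, L\subset X_\gamma$ of degree $\ell$ and an element of $L$ of norm $c$. It is birational to
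\begin{equation}
\label{eqn quotient}
(X_\gamma^\ell\times T_c)/S_\ell,\qquad\text{where } T_c=\{\lambda_1\cdots\lambda_\ell=c\}\subset\Gm^\ell.
\end{equation}

\begin{definition}
A sequence $(a)$ of length $1$ is \emph{split} over $F$ if $a\in F^{\times\ell}$. Suppose that splitting has been defined for $\gamma$. Let $D_\gamma(F)$ be the union of the groups $N_{L/F}(L^\times)$, where $L$ runs over the \'etale $F$-algebras of degree $\ell$ all of whose field factors split $\gamma$. The sequence $(\gamma,c)$ is \emph{split} over $F$ if $c\in D_\gamma(F)$.
\end{definition}

Splitting is preserved by field extensions. The set $D_\gamma(F)$ contains $F^{\times\ell}$, is stable under multiplication by it, and equals $F^\times$ if $\gamma$ is split. The set $D_{(a)}(F)$ is the norm group of $F[s]/(s^\ell-a)$. By the projection formula, a split sequence has zero symbol.

\begin{lemma}
\label{lemma specialization}
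Let $\gamma$ be a sequence over $F$. Let $F'\supset F$ be a field with a discrete valuation that is trivial on $F$, with uniformizer $t$ and residue field $\kappa$.
\begin{enumerate}[label=$(\alph*)$]
\item If $F'$ splits $\gamma$, then so does $\kappa$.
\item If $u$ is a unit and $t^mu\in D_\gamma(F')$, then $\bar u\in D_\gamma(\kappa)$. If moreover $\ell=3$ and $3\nmid m$, then $\kappa$ splits $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear in length $1$, and (b) in a given length implies (a) in the next. It remains to deduce (b) from (a). We may assume that $F'$ is complete. Let $t^mu$ be a norm from $L=\prod L_i$ as in the definition, and let $\kappa_i$ and $e_i$ be the residue field and ramification index of $L_i$. By (a), every $\kappa_i$ splits $\gamma$. The norm of $L_i$ factors through its maximal unramified subextension, so $\bar u$ is a product of norms from the $\kappa_i$. It is therefore a norm from the algebra $\prod\kappa_i^{e_i}$, which has degree $\ell$. If $\ell=3$ and $3\nmid m$, then $L$ is not an unramified field extension, so some $\kappa_i$ equals $\kappa$.
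\end{proof}

\begin{lemma}
\label{lemma points}
Let $\alpha$ be a sequence over $F$.
\begin{enumerate}[label=$(\alph*)$]
\item If $|\alpha|\geq2$, then $\alpha$ is split if and only if $X_\alpha(F)\neq\emptyset$.
\item We have $\{\alpha\}=0$ if and only if $\alpha$ splits over a finite extension of degree prime to $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the length. Part (a) is classical in length $2$, so let $\alpha=(\gamma,c)$ with $|\gamma|\geq2$. On a smooth connected variety over $F((t))$, the set of rational points is empty or dense. If $X_\alpha(F)\neq\emptyset$, then $Y$ has a point over $F((t))$. Hence $\alpha$ splits over $F((t))$, and so over $F$ by Lemma \ref{lemma specialization}. Conversely, let $c$ be a norm from an algebra $L$ of degree $\ell$ with $X_\gamma(L)\neq\emptyset$. A general $F((t))$-point of the Weil restriction $R_{L/F}(X_\gamma)_L$ is a closed embedding, and so gives a point of $Y$. By properness, $X_\alpha(F)\neq\emptyset$.

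In (b), the condition is sufficient by a transfer argument, and it is necessary in length $1$. Suppose that $\{\gamma,c\}=0$. By induction we may assume that $\{\gamma\}\neq0$. Then $\{\gamma,t\}$ is non-zero over $F(t)$, and it vanishes over $F(u)$, where $t=cu^\ell$. The standard norm variety of a non-zero symbol has a point of degree prime to $\ell$ over every field that kills the symbol \cite[Theorem 1.21 and \S2]{SJ}. Thus $c\in D_\gamma(F')$ for some extension $F'/F(u)$ of degree prime to $\ell$. One of the places of $F'$ above $u=0$ has residue degree prime to $\ell$, and we apply Lemma \ref{lemma specialization} to it.
\end{proof}

\subsection{Admissible polynomials}

From here on, $\ell=3$.

\begin{notation}
For sequences over $F$, write $\delta\leq\gamma$ if every extension of $F$ that splits $\delta$ also splits $\gamma$. Write $\delta\sim\gamma$ if $\delta\leq\gamma\leq\delta$. If $\delta\leq\gamma$, then $D_\delta\subset D_\gamma$ over every extension, and hence $(\delta,c)\leq(\gamma,c)$. We call $\delta$ a \emph{factor} of $\gamma$ if $\gamma\sim(\delta,\epsilon)$ for a possibly empty $\epsilon$ with $|\delta|+|\epsilon|=|\gamma|$; in that case $\delta\leq\gamma$. Put $\oD_\gamma(F)=D_\gamma(F)\cup\{0\}$.

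A polynomial over $F$, in any number of variables, is \emph{$\gamma$-admissible} if for every extension $F'/F$ its values on $F'$-points lie in $\oD_\gamma(F')$. Let $\cP_\gamma(F)$ be the set of $\gamma$-admissible polynomials in $F[s]$ of degree at most $3$.
\end{notation}

\begin{lemma}
\label{lemma normalized}
\begin{enumerate}[label=$(\alph*)$]
\item A polynomial in $F[s]$ that lies in $\oD_\gamma(F(s))$ is $\gamma$-admissible.
\item Suppose that $\gamma$ is not split. Then $\cP_\gamma(F)$ contains the polynomial $1$, the polynomials $(s-x)^3$ with $x\in F$, and the minimal polynomials of generators of cubic splitting fields of $\gamma$. We call these polynomials \emph{normalized}. Every non-zero element of $\cP_\gamma(F)$ is the product of a normalized polynomial and an element of $D_\gamma(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma \ref{lemma specialization} at the rational places of $F'(s)$. In (b), the listed polynomials are admissible by definition. Let $0\neq P\in\cP_\gamma(F)$. By Lemma \ref{lemma specialization}, the order of $P$ at each rational point of $\PP^1$ is divisible by $3$, the root field of a simple irreducible factor splits $\gamma$, and the leading coefficient lies in $D_\gamma(F)$. This gives the assertion.
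\end{proof}

\begin{lemma}
\label{lemma sums}
Let $\gamma=(\alpha,a)$ and suppose that $D_\alpha$ is a group over every extension of $F$. If $m_0,\ldots,m_3\in\oD_\alpha(F)$ and $m_2+am_3\neq0$, then
\begin{equation}
\label{eqn fraction}
\frac{m_0+am_1}{m_2+am_3}
\end{equation}
lies in $\oD_\gamma(F)$. In particular, if $v$ and $w$ are $\alpha$-admissible, then $v+aw$ is $\gamma$-admissible.
\end{lemma}

\begin{proof}
We may assume that $\gamma$ is not split and that $m_0+am_1\neq0$. There is $P\in\cP_\alpha(F)$ with constant term $m_0$ and with $m_2$ as the coefficient of $s^3$. Indeed, take a monomial or zero if $m_0m_2=0$, and otherwise take $m_2N_{L/F}(s+\lambda)$, where $L$ splits $\alpha$ and $N_{L/F}(\lambda)=m_0/m_2$. Choose $Q$ in the same way for $m_1,m_3$, and let $\theta$ be a root of the cubic $R=P+aQ$.

If $Q(\theta)\neq0$, then $a=-P(\theta)/Q(\theta)$, so $F(\theta)$ splits $\gamma$. Otherwise $P(\theta)=Q(\theta)=0$. By Lemma \ref{lemma normalized}, either $F(\theta)$ splits $\alpha$, or $\theta\in F$ and $R$ is a multiple of $(s-\theta)^3$. In the last case \eqref{eqn fraction} is a cube. If that case does not occur, then $R$ has no root in $F$, and \eqref{eqn fraction} is the norm of $-\theta$ from a cubic splitting field of $\gamma$.
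\end{proof}

The following is the statement that will be proved by induction.

\begin{definition}
Let $\I(n)$ be the assertion that, for every field $F$ and every sequence $\gamma$ over $F$ with $|\gamma|\leq n$, the following hold:
\begin{enumerate}[label=$(\arabic*)$]
\item $D_\gamma(F)$ is a group;
\item if $L=F(\theta)$ has degree $2$ or $3$ and does not split $\gamma$, then every element of $D_\gamma(L)$ is of the form $P(\theta)/Q(\theta)$ with non-zero $P,Q\in\cP_\gamma(F)$.
\end{enumerate}
\end{definition}

In (2), a non-zero element of $\cP_\gamma(F)$ cannot vanish at $\theta$, by Lemma \ref{lemma normalized}. The next proposition is modelled on the multiplicativity of Pfister forms.

\begin{proposition}
\label{prop formal}
Assume $\I(n-1)$, and let $\gamma=(\alpha,a)$ be a sequence over $F$ with $2\leq|\gamma|\leq n$.
\begin{enumerate}[label=$(\alph*)$]
\item If $\gamma$ is not split, every element of $\cP_\gamma(F)$ has the form $t(P+aQ)$ with $t\in D_\gamma(F)$ and $P,Q\in\cP_\alpha(F)$.
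\item Every sequence of length at most $n+1$ is equivalent to all of its permutations.
\item $D_\gamma(F)$ is a group.
\item If $L=F(\theta)$ has degree $2$ or $3$ and does not split $\gamma$, then $D_\gamma(L)$ is generated by the elements $R(\theta)$ with $0\neq R\in\cP_\gamma(F)$.
\item If $K/F$ is quadratic, then $D_\gamma(K)\cap F=D_\gamma(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first prove (a) with $t\in F^\times$. It suffices to treat an irreducible cubic $R$ whose root field $L=F(\theta)$ splits $\gamma$ but not $\alpha$. Then $-a\in D_\alpha(L)$, so $-a=P(\theta)/Q(\theta)$ with $P,Q\in\cP_\alpha(F)$. The polynomial $P+aQ$ is non-zero because $\gamma$ is not split. As it vanishes at $\theta$, it is a scalar multiple of $R$.

Apply this to the polynomials $N_{L/F}(s+\lambda)$ and compare constant and leading terms. Together with Lemma \ref{lemma sums}, this shows that for non-split $\gamma$ the set $D_\gamma(F)$ consists exactly of the non-zero fractions \eqref{eqn fraction}. Therefore $(\alpha,a,b)$ is split if and only if
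\[
m_0+am_1+bm_2+abm_3=0
\]
has a non-trivial solution in $\oD_\alpha(F)$; if $\gamma$ is split, both conditions hold. The criterion is symmetric in $a$ and $b$. Hence the last two entries of a sequence of length between $3$ and $n+1$ can be exchanged. The same is true in length $2$, and appending entries preserves equivalence. This proves (b).

For (c), assume that $\gamma$ is not split. The description by fractions shows that $D_\gamma(F)$ is stable under multiplication by $D_\alpha(F)$. If $m\in D_\alpha(F)$, then $\gamma\sim(\alpha,am)\sim(am,\alpha)$. The same remark, applied to the last sequence, shows that $D_\gamma(F)$ is stable under multiplication by the group $D_{(am)}(F)$, which contains $am$ and $1+am$. Every non-zero fraction \eqref{eqn fraction} is a product of elements of these groups, so (c) follows. The scalar $t$ in (a) is a quotient of two elements of $D_\gamma(F)$, which completes (a).

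The group $D_\gamma(L)$ is thus generated by $a$, by $D_\alpha(L)$, and by the elements $1+am$ with $m\in D_\alpha(L)$. If $m=P(\theta)/Q(\theta)$, then $1+am=(Q+aP)(\theta)/Q(\theta)$. This gives (d).

Statement (e) holds in length $1$, by taking norms. By induction on the length, $K$ splits $\gamma$ only if $F$ does, so assume that neither does. Write $K=F(\theta)$. For $0\neq R\in\cP_\gamma(F)$ we have $N_{K/F}R(\theta)\in D_\gamma(F)$. Indeed, by Lemma \ref{lemma normalized} it is enough to consider $R=N_{L/F}(s-\lambda)$ with $L$ a cubic splitting field, and then $N_{K/F}R(\theta)=N_{L/F}N_{KL/L}(\theta-\lambda)$. By (d), any $c\in D_\gamma(K)\cap F$ satisfies $c^2\in D_\gamma(F)$. Hence $c=c^3/c^2\in D_\gamma(F)$.
\end{proof}

\section{Short sequences and Jordan algebras}
\label{section short}

Let $\gamma$ be a sequence over $F$ of length $1$, $2$ or $3$. We attach to it a cubic Jordan algebra $J_\gamma$: respectively $F[s]/(s^3-a_1)$, the Jordan algebra $A^+$ of the cyclic algebra $A=(a_1,a_2)$, and the first Tits construction $J(A,a_3)=A\oplus A\oplus A$. The last one is an Albert algebra, with unit $(1,0,0)$ and norm
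\begin{equation}
\label{eqn Tits}
N(x_0,x_1,x_2)=\Nrd(x_0)+a_3\Nrd(x_1)+a_3^{-1}\Nrd(x_2)-\Trd(x_0x_1x_2).
\end{equation}
In a cubic Jordan algebra, the norm $N$, the quadratic adjoint map $x\mapsto x^\sharp$ and the bilinear trace form $T$ satisfy
\begin{gather*}
N(x+y)=N(x)+T(x^\sharp,y)+T(x,y^\sharp)+N(y),\\
x^{\sharp\sharp}=N(x)x,\qquad N(x^\sharp)=N(x)^2,\qquad T(x,x^\sharp)=3N(x).
\end{gather*}
If $N(x)\neq0$, then $x^{-1}=x^\sharp/N(x)$. It follows that
\begin{equation}
\label{eqn inverses}
N(x^{-1}+y^{-1})=\frac{N(x+y)}{N(x)N(y)}.
\end{equation}
The \emph{characteristic polynomial} of $x$ is $N(s-x)$. We shall use the following facts. For the first two, see \cite[Chapter IX]{Jacobson}, \cite[\S\S37--39]{KMRT} or \cite{Petersson}.

\begin{enumerate}[label=(J\arabic*)]
\item If $\gamma$ is split, then $J_\gamma$ is split and $N$ is surjective. Otherwise $J_\gamma$ is a division algebra, that is, $N$ is anisotropic. In that case every non-scalar element generates a cubic subfield, on which $N$ is the field norm.
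\item Any two elements of an Albert division algebra lie in a subalgebra of dimension $9$. Such a subalgebra is either $A^+$ for a central simple algebra $A$ of degree $3$, or the algebra of hermitian elements of a degree $3$ algebra with unitary involution. The form $T$ is non-degenerate on every subalgebra.
\item The norm similarities of $J_\gamma$ act transitively on its invertible elements. This is clear in lengths $1$ and $2$. In length $3$ it is the theorem of Petersson and Racine that a first Tits construction is isomorphic to all its isotopes \cite[Corollary 4.9]{PR}.
\end{enumerate}

The next lemma is Pad\'e approximation by continued fractions, carried out in a Jordan algebra.

\begin{lemma}
\label{lemma Pade}
Suppose that $J=J_\gamma$ is a division algebra. Let $f\in F[s]$ have degree $d\geq1$, and let $X\in J[s]$. There exist $P,Q\in F[s]$ of degree at most $3\lfloor d/2\rfloor$, both products of norms of elements of $J\otimes F(s)$, such that $Q\neq0$ and $P\equiv N(X)Q \pmod f$.
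\end{lemma}

\begin{proof}
Since $N$ is anisotropic, $\deg N(Y)=3\deg Y$ for $Y\in J((s^{-1}))$. Call $Q$ a \emph{denominator} of $Z\in J\otimes F(s)$ if $Q$ is a non-zero product of norms and $Q$, $QZ$, $QZ^\sharp$, $QN(Z)$ are all polynomials in $s$. Then $Q$ is also a denominator of $Z+Z_0$ for every $Z_0\in J[s]$. If $Z\neq0$, then $QN(Z)$ is a denominator of $Z^{-1}$.

We claim that for every $Y\in J((s^{-1}))$ and $r\geq0$ there is $Z$ with a denominator of degree $3q$ such that
\[
0\leq q\leq r\qquad\text{and}\qquad\deg(Y-Z)<-q-r.
\]
Use induction on $r$. After subtracting a polynomial, we may assume that $\deg Y<0$. If $\deg Y<-r$, take $Z=0$ with denominator $1$. Otherwise $\deg Y=-j$ with $1\leq j\leq r$. The claim for $Y^{-1}$ and $r-j$ gives $Z'$ and $q'$, and necessarily $\deg Z'=j$. Put $Z=Z'^{-1}$ and $q=q'+j$. By \eqref{eqn inverses},
\[
\deg(Y-Z)=\deg(Y^{-1}-Z')-2j<-q-r,
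\]
which proves the claim.

Apply it to $Y=X/f$ and $r=\lfloor d/2\rfloor$, and let $Q$ be the denominator obtained. The polynomial
\[
P=QN(X-fZ)=QN(X)-fT(X^\sharp,QZ)+f^2T(X,QZ^\sharp)-f^3QN(Z)
\]
has degree at most $3q+3(d-q-r-1)\leq3r$.
\end{proof}

\begin{proposition}
\label{prop start}
The assertion $\I(3)$ holds. If $|\gamma|\leq3$, the norm of $J_\gamma$ is $\gamma$-admissible. If moreover $\gamma$ is not split, every monic cubic in $\cP_\gamma(F)$ is a characteristic polynomial in $J_\gamma$, and $\oD_\gamma(F)=N(J_\gamma)$.
\end{proposition}

\begin{proof}
The norm becomes isotropic over every cubic subfield of $J_\gamma$, so it is admissible by (J1). For the other statements let $n=|\gamma|$, and assume $\I(n-1)$ if $n\geq2$. Then $D_\gamma$ is a group.

Suppose that $\gamma$ is not split. For $n\leq2$, every cubic splitting field embeds in $J_\gamma$. For $n=3$, Proposition \ref{prop formal}(a), the case $n=2$ and \eqref{eqn Tits} show that a monic cubic in $\cP_\gamma(F)$ is a scalar multiple of $N(sx+y)$ for some $x,y\in J_\gamma$. By (J3) we may take $x=1$. Thus every such cubic is a characteristic polynomial, and $\oD_\gamma(F)=N(J_\gamma)$.

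Finally, if $L=F(\theta)$ is as in $\I(n)$, every element of $D_\gamma(L)$ is $N(X(\theta))$ for some $X\in J_\gamma[s]$. Apply Lemma \ref{lemma Pade} to $X$ and the minimal polynomial of $\theta$. The resulting $P$ and $Q$ lie in $\cP_\gamma(F)$ by Lemma \ref{lemma normalized}(a).
\end{proof}

We shall need to compute with short sequences in Milnor $K$-theory. This is made possible by the following auxiliary result, whose proof imitates that of Knebusch's norm principle \cite[Chapter VII]{Lam}.

\begin{proposition}
\label{prop five}
A sequence of length at most $5$ whose symbol vanishes is split. Consequently, two such sequences with the same symbol up to sign are equivalent.
\end{proposition}

\begin{proof}
Lengths $1$ and $2$ are classical. Let $\gamma=(\alpha,a)$ be non-split with $1\leq|\alpha|\leq3$. Then $D_\gamma$ is a group, by Propositions \ref{prop formal} and \ref{prop start}. We claim that a monic irreducible $f\in F[s]$ whose root field $F(\theta)$ splits $\gamma$ lies in $D_\gamma(F(s))$.

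Use induction on $d=\deg f$. Write $-a=N(X(\theta))$ with $X\in J_\alpha[s]$, and take $P,Q$ as in Lemma \ref{lemma Pade}. The polynomial $R=P+aQ$ is non-zero, lies in $D_\gamma(F(s))$, is divisible by $f$, and has degree less than $2d$. Thus $f$ is a simple factor of $R$, and every other monic irreducible factor has smaller degree. By Lemma \ref{lemma specialization} and induction, each of these other factors has multiplicity divisible by $3$ or lies in $D_\gamma(F(s))$. The leading coefficient of $R$ lies in $D_\gamma(F)$ by the same lemma. The claim follows.

Evaluating at $s=0$ gives $N_{F(\theta)/F}(\theta)\in D_\gamma(F)$. Every unit of a finite extension $E/F$ is a quotient of two primitive elements, so $N_{E/F}(E^\times)\subset D_\gamma(F)$ whenever $E$ splits $\gamma$. Now let $\{\gamma,c\}=0$. By Lemma \ref{lemma points}, $c\in D_\gamma(F')$ for an extension $F'/F$ of degree $m$ prime to $3$. Then $c^m$ is a product of norms from finite splitting fields of $\gamma$. Hence $c\in D_\gamma(F)$.
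\end{proof}

\section{Cubic splitting fields of long sequences}
\label{section cubic}

The aim of this section is to deduce $\I(n)$ from $\I(n-1)$. By Proposition \ref{prop formal}(d), this is a problem about three admissible cubics at a time. We solve it by showing that three such cubics are admissible for a shorter factor. These factors first appear over quadratic extensions, and much of the work consists in returning to the ground field.

Throughout this section, we fix $n\geq4$ and assume $\I(n-1)$. All sequences have length at most $n$. By Proposition \ref{prop formal}(b), any subsequence of a sequence may be replaced by an equivalent one of the same length.

\subsection{Twisted factors}

Let $\hF$ be the quadratic closure of $F$. For an extension $F'/F$, a compositum $F'\hF$ is a union of towers of quadratic extensions of $F'$. By Proposition \ref{prop formal}(e), splitting, admissibility and the relations $\leq$ and $\sim$ for data defined over $F$ can therefore all be tested over $\hF$. We use this without further comment.

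\begin{definition}
Let $\psi\colon\Gal(\hF/F)\to\{\pm1\}$ be a continuous character. An element $e\in\hF^\times$ has \emph{type} $\psi$ if $\sigma(e)=e^{\psi(\sigma)}$ for all $\sigma$. A \emph{twisted sequence of type $\psi$} is a sequence over $\hF$ whose entries have types with product $\psi$. A twisted sequence $\delta$ is a \emph{twisted factor} of a twisted sequence $\gamma$ if $\gamma\sim(\delta,\epsilon)$ over $\hF$, where $(\delta,\epsilon)$ is a twisted sequence of the same length and type as $\gamma$.
\end{definition}

A sequence over $F$ is a twisted sequence of trivial type. Given $b\in\hF^\times$ and $\psi$, choose a finite Galois subextension $F'/F$ of $\hF$ that contains $b$ and through which $\psi$ factors. Its degree is a power of $2$, and
\begin{equation}
\label{eqn average}
\prod_{\sigma\in\Gal(F'/F)}\sigma(b)^{\psi(\sigma)}
\end{equation}
is an element of type $\psi$.

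\begin{lemma}
\label{lemma completion}
Let $\delta\leq\gamma$ be twisted sequences with $3\leq|\gamma|=|\delta|+1\leq5$, and suppose that $\gamma$ is not split. Then $\delta$ is a twisted factor of $\gamma$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop five}, $\{\delta\}\neq0$ over $\hF$. The kernel of $\KM_*(\hF)/3\to\KM_*(\hF(X_\delta))/3$ is the ideal generated by $\{\delta\}$; see \cite[Theorem 0.1(a)]{WZ}, and also \cite[Theorem 2.1]{MS}. It contains $\{\gamma\}$, so $\{\gamma\}=\{\delta,b\}$ for some $b\in\hF^\times$. Let $\psi$ be the product of the types of $\gamma$ and $\delta$. Then $\{\gamma\}=\{\delta,\sigma(b)^{\psi(\sigma)}\}$ for every $\sigma$. Thus the element $\mu$ given by \eqref{eqn average} satisfies $\{\delta,\mu\}=\pm\{\gamma\}$, and $\gamma\sim(\delta,\mu)$ by Proposition \ref{prop five}.
\end{proof}

\begin{lemma}
\label{lemma untwist}
\begin{enumerate}[label=$(\alph*)$]
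\item A twisted sequence of type $\psi$ and length $m$ is equivalent to a sequence $(\mu,b_2,\ldots,b_m)$ with $\mu$ of type $\psi$ and $b_i\in F^\times$.
\item Let $\gamma$ be a sequence over $F$ and $\delta$ a twisted factor with $|\delta|<|\gamma|$. Then $\gamma$ has a factor $\delta'$ over $F$ with $\delta\leq\delta'$ and $|\delta'|=|\delta|+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), it suffices to treat a non-split pair $(e,\mu)$. Then $e\neq\pm1$ and $\mu\neq e^{\pm1}$. Put
\[
e'=\frac{\mu-e}{\mu e-1},\qquad b=e+\frac1e-e'-\frac1{e'}=-e'\Bigl(1-\frac e{e'}\Bigr)\Bigl(1-\frac1{ee'}\Bigr).
\]
Inverting either $e$ or $\mu$ inverts $e'$. So the type of $e'$ is the product of those of $e$ and $\mu$, and $b\in F$. One checks that $e'-e=\mu(ee'-1)\neq0$, whence $b\neq0$. Modulo $3$, the Steinberg relation gives
\[
\{e',b\}=\Bigl\{e,1-\frac e{e'}\Bigr\}-\Bigl\{e,1-\frac1{ee'}\Bigr\}=\{e,e\mu\}=\{e,\mu\}.
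\]
For (b), use (a) to write $\gamma\sim(\delta,\mu,b_2,\ldots,b_m)$. The twisted sequence $(\delta,\mu)$ has trivial type, so by (a) it is equivalent to a sequence $\delta'$ over $F$.
\end{proof}

\subsection{Relative characteristic polynomials}

For a cubic Jordan algebra $B$, let $\cF(B)$ be the vector space of polynomial functions on $B$ of the form
\[
v(X)=m_0N(X)+T(X^\sharp,y)+T(X,z)+m_1,
\]
with $y,z\in B$ and scalars $m_0,m_1$. This is Freudenthal's space attached to $B$. It is stable under translations and under restriction to the subalgebras in (J2). We call $v$ \emph{monic} if $m_0=1$. A monic element has a unique expression
\begin{equation}
\label{eqn reduced}
v(X)=N(X+y)-T(X+y,p)+C
\end{equation}
with $y,p\in B$ and a scalar $C$. We call it \emph{degenerate} if $p=0$ and $C=0$. If $B$ is a division algebra and $v$ is not degenerate, the equation
\[
\tau^2-C\tau+N(p)=0
\]
has a non-zero root. As in Cardano's formula, we call such a root a \emph{resolvent} of $v$.

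\begin{lemma}
\label{lemma resolvent}
Let $\beta$ be a non-split sequence over $\hF$ with $|\beta|\leq3$. Let $v\in\cF(J_\beta)$ be monic and non-degenerate, with resolvent $\tau$.
\begin{enumerate}[label=$(\alph*)$]
\item The polynomial $v$ is $(\beta,\tau)$-admissible.
\item If $\beta\leq\gamma$ and $v$ is $\gamma$-admissible, then $(\beta,\tau)\leq\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $y=0$ in \eqref{eqn reduced}. For (b), let $F'\supset\hF$ split $(\beta,\tau)$; we may assume that it does not split $\beta$. By Lemma \ref{lemma specialization}, it suffices to find a value of $v$ over $F'(s)$ whose order at some $F'$-rational place is prime to $3$. Let $\tau'=C-\tau$ be the other root.

Suppose that $p=0$. Then $v=N+\tau$, and (a) follows from Lemma \ref{lemma sums}. Over $F'$ we have $\tau=N(w)$ for some $w$, and $v(sw)=\tau(s^3+1)$.

Suppose that $p\neq0$ and $\tau'=\tau$. Then $\tau^2=N(p)$, so $(\beta,\tau)$ is split and (a) is trivial. For (b), use $v(sp^\sharp/\tau)=\tau(s-1)^2(s+2)$.

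In the remaining case put $e=\tau'/\tau=N(p)/\tau^2$, so that $e\neq0,1$ and $(\beta,e)\sim(\beta,\tau)$. The expansion
\[
N(X+tp^\sharp)=N(X)+tT(X^\sharp,p^\sharp)+t^2N(p)T(X,p)+t^3N(p)^2
\]
gives
\[
(1-e)v(X)=N(X-p^\sharp/\tau)-eN(X-p^\sharp/\tau')=N(Z)-eN(Z+q),
\]
where $Z=X-p^\sharp/\tau$ and $q=(1/\tau-1/\tau')p^\sharp\neq0$. Lemma \ref{lemma sums} now gives (a). Over $F'$, choose $w$ with $eN(q)N(w)=1$ and substitute $Z=(sw-q^{-1})^{-1}$. By \eqref{eqn inverses},
\[
(1-e)v=\frac{1-s^3}{N(sw-q^{-1})}.
\]
The denominator has order $0$ or $3$ at $s=1$, which proves (b).
\end{proof}

\begin{lemma}
\label{lemma extension}
Let $\gamma$ be a non-split sequence over $F$ and $\beta$ a factor of length $3$. For every $f\in\cP_\gamma(F)$, there is a $\gamma$-admissible $v\in\cF(J_\beta)$ with $v(s\cdot1)=f(s)$. If $f$ is a monic cubic, then $v$ is monic.
\end{lemma}

\begin{proof}
We may assume that $\gamma$ begins with $\beta$. If $\gamma=\beta$, then $f$ is a constant or $tN(s-x)$ with $t\in D_\beta(F)$, and we take that constant or $tN(X-x)$. If $\gamma=(\alpha,a)$ is longer, write $f=t(P+aQ)$ as in Proposition \ref{prop formal}(a). Extend $P$ and $Q$ by induction, and apply Lemma \ref{lemma sums}.
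\end{proof}

\begin{proposition}
\label{prop base}
Let $\gamma$ be a non-split sequence over $F$ of length $4$ or $5$.
\begin{enumerate}[label=$(\alph*)$]
\item Any two cubic splitting fields of $\gamma$ split a common factor of length $3$.
\item Let $g_0,g_1,g_2\in\cP_\gamma(F)$ be monic cubics. There exist a twisted factor $\beta$ of length $3$, a sequence $\beta'\sim\beta$ of length $3$ over $\hF$, and elements $x_i\in J_{\beta'}$ with characteristic polynomials $g_i$, such that the form $N(\xi_0x_0+\xi_1x_1+\xi_2x_2)$ has coefficients in $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\beta_3$ be any factor of length $3$. Let $B_1\subset B_2\subset B_3=J_{\beta_3}$ be subalgebras of dimensions $3$, $9$, $27$. There are twisted sequences $\beta_1,\beta_2$ with $B_r\otimes\hF\cong J_{\beta_r}$. Indeed, $B_1\otimes\hF=\hF(\sqrt[3]{e})$, and the Galois group acts on the class of $e$ modulo cubes through a character. By \eqref{eqn average}, we may assume that $e$ has a type. Next, $B_2\otimes\hF\cong A^+$ with $A=(e,b)$ for some $b$. By (J2), each conjugate of $A$ is isomorphic to $A$ or to its opposite. Averaging $b$ as in the proof of Lemma \ref{lemma completion}, now in the Brauer group, we may assume that $b$ has a type. This changes $A$ at most to its opposite, and so does not change $A^+$. By (J1), $\beta_1\leq\beta_2\leq\beta_3$.

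Let $f\in\cP_\gamma(F)$ be a monic cubic that is not a characteristic polynomial in $B_3$. Take $v$ as in Lemma \ref{lemma extension}, and let $v_r$ be its restriction to $B_r$. By the choice of $f$, no $v_r$ is degenerate. Let $\tau_r$ be a resolvent of $v_r$. Put $e_r=\tau_r$ if $\tau_r\in F$, and otherwise put $e_r=\bar\tau_r/\tau_r$, where the bar denotes conjugation over $F$. Then $\lambda_r=(\beta_r,e_r)$ is a twisted sequence equivalent to $(\beta_r,\tau_r)$. By Lemma \ref{lemma resolvent}(a), $v_r$ is $\lambda_r$-admissible, and so are its restrictions. Part (b) of that lemma gives
\[
\lambda_1\leq\lambda_2\leq\lambda_3\leq\gamma.
\]
Apply Lemma \ref{lemma completion} along this chain, omitting $\lambda_3$ if $|\gamma|=4$. We find that $\lambda_1$ and $\lambda_2$ are twisted factors of $\gamma$. After composing with $\hF$, both $B_1$ and the root field of $f$ split $\lambda_1$. By Lemma \ref{lemma untwist}(b), they split a common factor of length $3$ over $F$.

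In particular, every cubic splitting field $L$ splits some factor of length $3$. We may take this factor as $\beta_3$, and then take $B_1\cong L$ by Proposition \ref{prop start}. A second cubic splitting field either embeds in $B_3$ or is the root field of an $f$ as above. This proves (a).

For (b), use (a) to choose $\beta_3$ such that $g_0,g_1$ are the characteristic polynomials of elements $x_0,x_1\in B_3$. Choose $B_2$ containing them. If $g_2$ is also a characteristic polynomial in $B_3$, take $\beta=\beta'=\beta_3$. Otherwise apply the construction to $f=g_2$, and put $\beta=\lambda_2$ and $\beta'=(\beta_2,\tau_2)$. Then $J_{\beta'}=J(A,\tau_2)$ contains $B_2$ in its first summand. Write $v_2$ as in \eqref{eqn reduced}, and put $x_2=-(y,1,p)$. By \eqref{eqn Tits}, $N(X-x_2)=v_2(X)$ for $X\in A$. As $v_2$ is defined over $F$ and restricts to $g_2$ on scalars, (b) follows.
\end{proof}

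\subsection{Shortening a sequence}

A resolvent usually lies outside $F$. The next lemma moves it into $F$ by changing the constant term.

\begin{lemma}
\label{lemma shift}
Let $\beta$ be a twisted sequence of length $3$, and let $\beta'\sim\beta$ be a sequence of length $3$ over $\hF$. Let $d,a\in F^\times$ be such that $(\beta,d,a)$ is not split. Let $v\in\cF(J_{\beta'})$ be monic and $(\beta,d,a)$-admissible, and suppose that $C$ and $N(p)$ in \eqref{eqn reduced} lie in $F$. Then there are $d',a'\in F^\times$ such that $(\beta,d,a)\sim(\beta,d',a')$ and one of $v$, $v-a'$ is $(\beta,d')$-admissible.
\end{lemma}

\begin{proof}
If $v$ is degenerate, take $(d',a')=(d,a)$. Otherwise let $\tau$ be a resolvent, so that $(\beta,\tau)\leq(\beta,d,a)$ by Lemma \ref{lemma resolvent}. If $\tau\in F$, then Lemma \ref{lemma completion} gives $(\beta,d,a)\sim(\beta,\tau,\mu)$ with $\mu$ of trivial type, and we take $(d',a')=(\tau,\mu)$.

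Suppose that $K=F(\tau)$ is quadratic, and put $\pi=N(p)=\tau\bar\tau$. Then $\{\beta,\pi\}=0$, so $\{\beta,\bar\tau/\tau\}=\{\beta,\tau\}$. Lemma \ref{lemma completion}, applied to $(\beta,\bar\tau/\tau)$, gives $(\beta,d,a)\sim(\beta,\tau,\mu)$ with $\mu\in K$ of norm $1$. This sequence is not split, so $\mu\neq1$ and $\mu\neq\tau/\bar\tau$. By Hilbert's Theorem 90, there is $d'\in F^\times$ with $\mu=(d'-\tau)/(d'-\bar\tau)$. Put
\[
a'=C-d'-\frac\pi{d'}=-d'\Bigl(1-\frac\tau{d'}\Bigr)\Bigl(1-\frac{\bar\tau}{d'}\Bigr)\in F^\times.
\]
Then
\[
\{d',a'\}=\Bigl\{\tau,1-\frac\tau{d'}\Bigr\}+\Bigl\{\bar\tau,1-\frac{\bar\tau}{d'}\Bigr\}=\{\tau,\mu\}+\Bigl\{\pi,1-\frac{\bar\tau}{d'}\Bigr\}.
\]
Hence $(\beta,d',a')\sim(\beta,\tau,\mu)$ by Proposition \ref{prop five}. The polynomial $v-a'$ is obtained from \eqref{eqn reduced} by replacing $C$ with $d'+\pi/d'$. It has $d'$ as a resolvent, so it is $(\beta,d')$-admissible.
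\end{proof}

\begin{proposition}
\label{prop shorten}
Let $\gamma$ be a non-split sequence over $F$ of length $m$, where $5\leq m\leq n$.
\begin{enumerate}[label=$(\alph*)$]
\item Let $\cL$ be a set of at most two cubic fields that split a common factor of $\gamma$ of length $m-1$, and let $f\in\cP_\gamma(F)$ be a monic cubic. Then $\gamma\sim(\alpha',a')$ over $F$, where $|\alpha'|=m-1$, the fields in $\cL$ split $\alpha'$, and one of $f$, $f-a'$ lies in $\cP_{\alpha'}(F)$.
\item Any three cubic splitting fields of $\gamma$ split a common factor of length $m-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m=5$. By Proposition \ref{prop base}(a), $\gamma\sim(\beta,d,a)$ with $\beta$ split by $\cL$, so (a) follows from Lemmas \ref{lemma extension} and \ref{lemma shift}. Part (b) follows from Proposition \ref{prop base}(b) and Lemma \ref{lemma untwist}(b). Now let $m\geq6$, and assume both statements in the lengths from $5$ to $m-1$.

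\emph{Step 1: reduction of $f$ to three terms.} Write $\gamma\sim(\alpha,a)$ with $\alpha$ split by $\cL$, and write $f=t(P+aQ)$ as in Proposition \ref{prop formal}(a). If $P$ or $Q$ is zero, then $f\in\cP_\alpha(F)$ and (a) holds. Otherwise, by (b) for $\alpha$, we have $\alpha\sim(\delta,d)$, where $\delta$ is split by $\cL$ and, if $Q$ is an irreducible cubic, by its root field. Write $P=t'(P_0+dP_1)$ with $t'\in D_\alpha(F)$ and $P_i\in\cP_\delta(F)$.

If $P_0$ or $P_1$ is zero, then $f$ is a scalar multiple of $g+a_1g'$, with $g,g'\in\cP_\delta(F)$ and $a_1\in aD_\alpha(F)$. Then (a) holds with $\alpha'=(\delta,a_1)$ and $a'=d$. In the remaining case,
\[
f=c_0g_0+c_1g_1+c_2g_2
\]
with normalized $g_i\in\cP_\delta(F)$ and $c_i\in F^\times$, where $d_1=c_1/c_0\in dD_\delta(F)$ and $a_1=c_2/c_0\in aD_\alpha(F)$. In particular, $\gamma\sim(\delta,d_1,a_1)$.

\emph{Step 2: proof of $(a)$.} Let $S$ be the set of indices $i$ for which $g_i$ is cubic. Then $\sum_{i\in S}c_i=1$. Since $|\delta|\geq4$, repeated use of (b) shows that the $g_i$ are admissible for a factor of $\delta$ of length $4$. Proposition \ref{prop base}(b), applied to that factor, gives a twisted factor $\beta$ of $\delta$ and elements $x_i\in J_{\beta'}$ for $i\in S$. Put $v_i(X)=N(X-x_i)$ for $i\in S$ and $v_i=1$ for $i\notin S$. The polynomial
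\[
v=c_0v_0+c_1v_1+c_2v_2\in\cF(J_{\beta'})
\]
is monic and restricts to $f$ on scalars. By Lemma \ref{lemma sums}, $v/c_0=v_0+d_1v_1+a_1v_2$ is $(\beta,d_1,a_1)$-admissible, and so is the constant $1/c_0=\sum_{i\in S}c_i/c_0$. Hence $v$ is $(\beta,d_1,a_1)$-admissible.

We check that $C$ and $N(p)$ lie in $F$. Put $u=\sum_{i\in S}c_ix_i$ and $y_i=u-x_i$. Then $\sum_{i\in S}c_iy_i=0$, and
\[
C=\sum_{i\in S}c_iN(y_i)+\sum_{i\notin S}c_i,\qquad p=-\sum_{i\in S}c_iy_i^\sharp.
\]
The norm takes values in $F$ on the $F$-span of the $x_i$, so $C\in F$. If all $y_i$ vanish, then $p=0$. Otherwise their $F$-span is $Fz+Fz'$ for some $z\neq0$ and $z'$. By (J3), there is a norm similarity $h$ with $h(z)=1$. Its multiplier $\rho=N(z)^{-1}$ lies in $F$, and the characteristic polynomial of $w=h(z')$ has coefficients in $F$. Differentiating $N(hx)=\rho N(x)$ shows that $(hx)^\sharp=h'(x^\sharp)$ for a linear map $h'$, which is then a norm similarity with multiplier $\rho^2$. The element $h'(p)=-\sum c_i(hy_i)^\sharp$ lies in $F[w]$, so its norm lies in $F$. Hence $N(p)\in F$.

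Lemma \ref{lemma shift} now gives $d',a'\in F^\times$ with $(\beta,d_1,a_1)\sim(\beta,d',a')$. As $\beta$ is a twisted factor of $\delta$, it follows that $\gamma\sim(\delta,d',a')$ and $(\beta,d')\leq(\delta,d')$. Restricting $v$ to scalars, we obtain (a) with $\alpha'=(\delta,d')$.

\emph{Step 3: proof of $(b)$.} We add the three fields one at a time. It suffices to show that, in the situation of (a), there is a factor of length $m-1$ that is split by $\cL$ and for which $f$ is admissible. Take $(\alpha',a')$ as in (a). We may assume that $f-a'\in\cP_{\alpha'}(F)$. Apply (b) and then (a) to $\alpha'$. We obtain $\alpha'\sim(\delta',d'')$, with $\delta'$ split by $\cL$, such that
\[
f-b\in\cP_{\delta'}(F)\qquad\text{for } b=a' \text{ or } b=a'+d''.
\]
Here $b\neq0$, because $(d'',-d'')$ is split. The identity $\{d'',a'\}=\{d''+a',-a'/d''\}$ shows that in both cases $(\delta',b)$ is a factor of $\gamma\sim(\delta',d'',a')$. By Lemma \ref{lemma sums}, $f=(f-b)+b$ is $(\delta',b)$-admissible.
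\end{proof}

We can now complete the induction. Together with Proposition \ref{prop formal} and Lemma \ref{lemma points}, the following theorem gives Theorems \ref{intro group} and \ref{intro factor}.

\begin{theorem}
\label{theorem induction}
The assertion $\I(n)$ holds for every $n$. If $\gamma$ is a non-split sequence of length at least $4$, then any two cubic splitting fields of $\gamma$ split a common factor of length $3$, and any three split a common factor of length $4$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop start}, we may assume $\I(n-1)$ with $n\geq4$. Let $\gamma$ be a non-split sequence of length $n$ over $F$. The statements about factors follow from Propositions \ref{prop shorten}(b) and \ref{prop base}(a), and $D_\gamma$ is a group by Proposition \ref{prop formal}(c).

Let $L=F(\theta)$ be as in $\I(n)$. Let $\Sigma$ be the set of quotients $P(\theta)/Q(\theta)$ with non-zero $P,Q\in\cP_\gamma(F)$. It contains $1$, and it is stable under inversion and under multiplication by $D_\gamma(F)$. By Proposition \ref{prop formal}(d), it suffices to show that
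\[
c=P(\theta)R(\theta)/Q(\theta)\in\Sigma
\]
for all normalized $P,Q,R\in\cP_\gamma(F)$.

Suppose that $[L:F]=2$. Choose a factor $\beta$ of length $3$ for which $P$ and $R$ are admissible. Then $P(\theta)R(\theta)=N(x+\theta y)$ with $x,y\in J_\beta$. Since $N(x+sy)\in\cP_\gamma(F)$, we have $c\in\Sigma$. If $[L:F]=3$ and $n\geq5$, then $P,Q,R$ are admissible for a factor of length $4$, and $\I(4)$ applies.

There remains the case $[L:F]=3$ and $n=4$. By Proposition \ref{prop base}(b), $\gamma\sim(\beta,\mu)$, where $\beta$ and $\mu$ have the same type $\psi$ and $P,Q,R$ are $\beta$-admissible. By Lemma \ref{lemma untwist}(a), we may take $\beta=(\mu',b_2,b_3)$ with $\mu'$ of type $\psi$ and $b_i\in F^\times$. If $\psi$ is trivial, $\I(3)$ applies.

Otherwise let $K/F$ be the quadratic extension defined by $\psi$, with conjugation denoted by a bar. The sequence $\beta$ is defined over $K$ and is equivalent to its conjugate $(\mu'^{-1},b_2,b_3)$. So $\cP_\beta(K)$ is stable under conjugation. The field $LK$ does not split $\gamma$, and $c\in D_\beta(LK)$. By $\I(3)$ over $K$, there are non-zero $P_1,Q_1\in\cP_\beta(K)$ with $P_1(\theta)=cQ_1(\theta)$. Since $c\in L$, we also have $\bar P_1(\theta)=c\bar Q_1(\theta)$. Note that $\mu\bar\mu=1$ and $\mu\neq-1$. Put
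\[
P_2=\frac{P_1+\mu\bar P_1}{1+\mu},\qquad Q_2=\frac{Q_1+\mu\bar Q_1}{1+\mu}.
\]
These polynomials have coefficients in $F$, and they are $(\beta,\mu)$-admissible by Lemma \ref{lemma sums}. Hence they lie in $\cP_\gamma(F)$. They are non-zero because $\mu\notin D_\beta(K)$, and $P_2(\theta)=cQ_2(\theta)$. Thus $c\in\Sigma$.
\end{proof}

\section{\texorpdfstring{$\A^1$}{A1}-connectedness of norm varieties over the ground field}
\label{section norm varieties}

We now deduce Theorem \ref{intro main} from the results of Section \ref{section cubic}. Three facts about a smooth proper variety $X$ over $k$ will be used.
\begin{itemize}
\item $\A^1$-connectedness of $X$ depends only on its birational class \cite[Theorem 3.9]{Asok-crelle}.
\item If $X$ is $\A^1$-connected, then $X(k)$ is a single $R$-equivalence class \cite[Theorem 2.4.3]{Asok-Morel}. In particular, it is not empty.
\item If the generic point of $X$ is $R$-equivalent over $k(X)$ to a $k$-rational point, then $X$ is $\A^1$-connected. This is the criterion of Balwe, Hogadi and Sawant \cite[Corollary 2.4]{BHS}.
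\end{itemize}

For $c\in F^\times$, let $S_c\subset\A^2$ be the open set of separable monic cubics with constant term $-c$.

\begin{lemma}
\label{lemma path}
Let $\gamma$ be a sequence over $F$ with $|\gamma|\geq2$. Let $f_0,f_1\in S_c(F)$ be such that both algebras $F[s]/(f_i)$ split $\gamma$. Then there is a rational map $u\mapsto f_u$ from $\A^1_F$ to $S_c$, with values $f_0$ at $0$ and $f_1$ at $1$, such that $F(u)[s]/(f_u)$ splits $\gamma$.
\end{lemma}

\begin{proof}
If $\gamma$ is split, take $f_u=(1-u)f_0+uf_1$. Otherwise both algebras are fields. By Theorem \ref{theorem induction}, they split a common factor $\beta$ of length at most $3$. By Proposition \ref{prop start}, $f_i$ is the characteristic polynomial of some $x_i\in J_\beta$, and $N(x_i)=c$. Choose a norm similarity $h$ with $h(1)=x_0$. Its multiplier is $c$, so $y=h^{-1}(x_1)$ has norm $1$.

The element $y$ lies in a cubic subfield of $J_\beta$. The norm one torus of this field has dimension $2$ and is therefore rational \cite[\S4.9]{Voskresenskii}. Some translate of a dense open subset isomorphic to an open subset of $\A^2$ contains both $1$ and $y$. So there is a rational curve $y(u)$ in the torus with $y(0)=1$ and $y(1)=y$. Put $f_u=N(s-h(y(u)))$. Its root field over $F(u)$ is a cubic subfield of $J_\beta\otimes F(u)$, so it splits $\beta$ and hence $\gamma$.
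\end{proof}

\begin{theorem}
\label{theorem main}
Let $\ell=3$, and let $\alpha$ be a sequence over $k$ of length $n\geq2$. Then $X_\alpha$ is $\A^1$-connected if and only if $X_\alpha(k)\neq\emptyset$. Moreover, $\{\alpha\}=0$ if and only if $X_\alpha$ becomes $\A^1$-connected over a finite extension of degree prime to $3$.
\end{theorem}

\begin{proof}
The second assertion follows from the first and Lemma \ref{lemma points}. A rational point is necessary for $\A^1$-connectedness. We prove that it is sufficient by induction on $n$, over all fields at once. For $n=2$, a Severi--Brauer surface with a rational point is $\PP^2$.

Let $\alpha=(\gamma,c)$ with $|\gamma|\geq2$, and suppose that $X_\alpha(k)\neq\emptyset$. Let $\widetilde S_c\to S_c$ be the \'etale cover of degree $3$ defined by the universal cubic. The Weil restriction
\[
V=R_{\widetilde S_c/S_c}(X_\gamma\times\widetilde S_c)
\]
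is smooth and projective over $S_c$. Its fibre over $f\in S_c(F)$ is $V_f=R_{L/F}(X_\gamma)_L$, where $L=F[s]/(f)$. By \eqref{eqn quotient}, $V$ is birational to $X_\alpha$. Let $\overline V$ be a smooth compactification of $V$.

By Lemma \ref{lemma points}, $c=N_{L/k}(\lambda)$ for a cubic \'etale algebra $L$ with $X_\gamma(L)\neq\emptyset$. The $k$-points of the norm one torus of $L$ are dense, so we may assume that $\lambda$ generates $L$. Hence $V(k)\neq\emptyset$. By the facts recalled above, it is now enough to show that for every extension $F/k$, any two points of $V(F)$ are $R$-equivalent in $\overline V$.

First suppose that both points lie in one fibre $V_f$. Then $X_\gamma$ has a point over each field factor of $L=F[s]/(f)$. By induction it is $\A^1$-connected over each of them. So any two points of $X_\gamma(L)$ are joined by a chain of morphisms $\PP^1_L\to X_\gamma$. Such a chain is the same as a chain of morphisms $\PP^1_F\to V_f$.

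Next let the two points lie over $f_0$ and $f_1$, and take $f_u$ as in Lemma \ref{lemma path}. By Lemma \ref{lemma points}, the fibre of $V$ over $f_u$ has an $F(u)$-point. Since $V\to S_c$ is proper, the resulting rational map $\A^1_F\dashrightarrow V$ is defined at $0$ and $1$. It joins a point of $V_{f_0}(F)$ to a point of $V_{f_1}(F)$. The previous paragraph completes the proof.
\end{proof}

\appendix

\section{Unirationality of norm varieties at an arbitrary prime}

In this appendix, $\ell$ is any prime. We show that a standard norm variety is dominated by a homogeneous space that has points over the same fields.

\begin{theorem}
\label{theorem unirational}
Let $\alpha$ be a sequence over $k$ with $|\alpha|\geq2$. Then $X_\alpha$ is unirational over $k$ if and only if $X_\alpha(k)\neq\emptyset$.
\end{theorem}

\begin{proof}
A unirational variety over an infinite field has a rational point. For the converse, we construct a homogeneous space $Z_\alpha$ of some $\GL_r$ over $k$ and a dominant rational map $Z_\alpha\dashrightarrow X_\alpha$, such that $Z_\alpha$ has a point over every field that splits $\alpha$. If $X_\alpha(k)\neq\emptyset$, the orbit map of a $k$-point of $Z_\alpha$ then gives a dominant rational map $\GL_r\dashrightarrow X_\alpha$.

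We use the following standard construction. Let $W$ be a homogeneous space of a closed subgroup $H\subset\GL_r$. Then $\GL_r\times^HW$ is a homogeneous space of $\GL_r$. Its fibre over an $F$-point of $\GL_r/H$ is the twist of $W$ by the corresponding $H$-torsor. By Hilbert's Theorem 90, every $H$-torsor over $F$ arises from such a point.

If $|\alpha|=2$, take $W=X_\alpha$ and $H=\GL_1(A)$, where $A$ is the cyclic algebra. Every $H$-torsor over a field is trivial, so the construction has the required properties.

Now let $\alpha=(\gamma,c)$, and let $Z_\gamma$ be homogeneous under $\GL_m$. Take
\[
W=Z_\gamma^\ell\times T_c,\qquad H=\bigl(\GL_m^\ell\times\Gm^{\ell^2}\bigr)\rtimes S_\ell.
\]
Here $S_\ell$ permutes all indices, and $(y_{ij})\in\Gm^{\ell^2}$ acts on $T_c$ by $\lambda_i\mapsto\lambda_i\prod_jy_{ij}/y_{ji}$. The action of $H$ on $W$ is transitive. Embed $H$ in some $\GL_r$, and put $Z_\alpha=\GL_r\times^HW$.

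An $S_\ell$-torsor over $F$ corresponds to an \'etale algebra $L$ of degree $\ell$. The twist of the identity component of $H$ by it is $R_{L/F}\GL_m\times R_{L\otimes L/F}\Gm$, which has no non-trivial torsors. Hence every $H$-torsor is induced from an $S_\ell$-torsor. The fibres of $Z_\alpha\to\GL_r/H$ over $F$-points are therefore exactly the varieties
\[
R_{L/F}(Z_\gamma)_L\times\{N_{L/F}=c\}.
\]
If $F$ splits $\alpha$, then one of these has an $F$-point. Each of them maps onto $(W/S_\ell)_F$, and $W/S_\ell$ dominates $X_\alpha$ by \eqref{eqn quotient}. Applying this to the generic fibre gives the dominant rational map $Z_\alpha\dashrightarrow X_\alpha$.
\end{proof}

\end{document}
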